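# A sharp uniform remainder for the Ginzburg–Landau energy with variable magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** For applied fields of intensity $H\asymp\kappa$, Attar computed the ground state energy of the planar Ginzburg–Landau functional with a variable field up to $O(\kappa^{15/8})$, and up to $O(\kappa^{7/4})$ if the field does not vanish. We reduce the error to $O(\kappa^{4/3})$ in both cases. This follows from one estimate that holds for $\kappa^{-1}\log\kappa\lesssim H\lesssim\kappa^2$, uniformly over a class of fields with arbitrary zero sets. On that class we determine the exact order of the worst-case error, including the logarithm. For constant fields we obtain the optimal error $O(\kappa)$.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be bounded, smooth and simply connected. Let $E_{\rm g}(\kappa,H)$ be the minimum over $H^1(\Omega;\mathbb C)\times H^1(\Omega;\mathbb R^2)$ of
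$$\int_\Omega\Big(|(\nabla-i\kappa H\mathbf A)\psi|^2-\kappa^2|\psi|^2+\frac{\kappa^2}2|\psi|^4+\kappa^2H^2|\operatorname{curl}\mathbf A-B_0|^2\Big)dx .$$
Let $A_0(x)=\frac12(-x_2,x_1)$, let $Q_R(z)$ be the open square of side $R$ centred at $z$, and put $Q_R=Q_R(0)$. The bulk energy is
$$g(b)=\lim_{R\to\infty}R^{-2}\inf_{u\in H^1_0(Q_R)}\int_{Q_R}\Big(b|(\nabla-iA_0)u|^2-|u|^2+\tfrac12|u|^4\Big).$$
We study the remainder
$$\mathcal R(\kappa,H,B_0)=E_{\rm g}(\kappa,H)-\kappa^2\int_\Omega g\Big(\frac H\kappa|B_0(x)|\Big)dx .$$

### Previous results

For $B_0=1$ and $H\asymp\kappa$, Sandier and Serfaty [SS] proved $\mathcal R=o(\kappa^2)$. The local estimate of Helffer and Kachmar [HK3, Proposition 3.1] gives $O(\kappa^{3/2})$ when $H/\kappa\in(0,1)$ is fixed.

For smooth $B_0$ satisfying
$$|B_0|+|\nabla B_0|>0\quad\text{on }\overline\Omega, \tag{1}$$
the best bounds I know are the following. The last two need an extra condition on the zeros of $B_0$ on $\partial\Omega$.

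- For $H\asymp\kappa$: $O(\kappa^{15/8})$, and $O(\kappa^{7/4})$ if $B_0$ does not vanish (Attar [A1]).
- For $\kappa^{1/3}\lesssim H\ll\kappa$: $o(\kappa H\log(\kappa/H))$ (Attar [A2]). The extension to $H\gg\kappa^{-1}\log\kappa$ is left open there.
- For $\kappa\ll H\ll\kappa^2$: $o(\kappa^3/H)$ (Helffer and Kachmar [HK1, HK2]).

Kachmar and Wehbe [KW] obtain $O(\kappa^{15/8})$, with a cell-averaged leading term, for $H^1$ fields that have a positive lower bound.

### New results

Let $\mathcal B$ be the set of $1$-Lipschitz functions $B_0:\mathbb R^2\to[-1,1]$ that are $C^2$ on $\{B_0\ne0\}$ and satisfy $|B_0|\,|\nabla^2B_0|\le1$ there. Every function in $C^2(\overline\Omega)$ is the restriction of a multiple of an element of $\mathcal B$, and the multiple can be absorbed in $H$.

Fix $\Lambda\ge1$. Throughout, $\kappa\ge\kappa_0(\Omega,\Lambda)$ and
$$\Lambda^{-1}\kappa^{-1}\log\kappa\le H\le\Lambda\kappa^2. \tag{2}$$
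Unless stated otherwise, the constants $c$, $C$ and those implicit in $\asymp$ and $O(\cdot)$ depend only on $\Lambda$ and the domains involved.

**Theorem 1.** For every $B_0\in\mathcal B$,
$$|\mathcal R|\le C(\kappa H)^{2/3}\int_{\Omega\cap\{H|B_0|\le C\kappa\}}\log^{4/3}\Big(2+\frac{\kappa}{H(|B_0|+\kappa^{-1})}\Big)dx+C\kappa\,\mathbf 1_{\{H\ge\kappa\}}. \tag{3}$$
The magnetic energy $\kappa^2H^2\|\operatorname{curl}\mathbf A-B_0\|_2^2$ of any minimizer obeys the same bound.

**Corollary 2.** Let $B_0\in C^2(\overline\Omega)$ satisfy (1). With constants that also depend on $B_0$,
$$|\mathcal R|\le C\begin{cases}(\kappa H)^{2/3}\log^{4/3}(2+\kappa/H),&H\le\kappa,\\ \kappa^{5/3}H^{-1/3},&H\ge\kappa.\end{cases}$$
In particular, under the hypotheses of [A1, Theorem 1.1], where $B_0$ is smooth and $H\asymp\kappa$,
$$E_{\rm g}(\kappa,H)=\kappa^2\int_\Omega g\Big(\frac H\kappa|B_0|\Big)dx+O(\kappa^{4/3}).$$
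Under those hypotheses, for every minimizer and every Lipschitz domain $D\subset\Omega$,
$$\int_D|\psi|^4=-2\int_Dg\Big(\frac H\kappa|B_0|\Big)+O(\kappa^{-2/3}).$$

The bound in Corollary 2 is $o(\kappa H\log(\kappa/H))$ whenever $\kappa^{-1}\log\kappa\ll H\ll\kappa$. So it also covers the range left open in [A2].

**Theorem 3 (optimality).**

(a) In the whole range (2),
$$\sup_{B_0\in\mathcal B}|\mathcal R(\kappa,H,B_0)|\asymp(\kappa H)^{2/3}\log^{4/3}(2+\kappa^2/H).$$
This remains true if the supremum is restricted to smooth fields satisfying (1).

(b) For every positive function $\omega(\kappa)\to0$ there is a single $B_0\in\mathcal B$ such that
$$\limsup_{\kappa\to\infty}\frac{|\mathcal R(\kappa,\kappa,B_0)|}{\omega(\kappa)(\kappa\log\kappa)^{4/3}}=\infty .$$

The extremal fields in (a) depend on $\kappa$ and $H$, and the field in (b) is only Lipschitz across its zero set. I do not claim that $4/3$ is the best exponent for one fixed smooth field.

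**Theorem 4.** If $B_0=1$ and $\Lambda^{-1}\le H/\kappa\le\Lambda$, then $-C\kappa\le\mathcal R\le0$, and the magnetic energy of a minimizer is $O(1)$.

The order $\kappa$ is attained in the regime of surface superconductivity [P].

### Method

We make the field exactly constant in each small square by a change of variables. The first-order error this creates cancels on averaging, so we can use squares of side $\kappa^{-1/3}$ in place of the $\kappa^{-3/4}$ of [A1]. Weak fields also require a way of gluing states that is cheaper than a Dirichlet cutoff.

Three ideas are borrowed. Flattening a background by transport is used for Coulomb gases, for instance in [S]. Averaging over sliding cells comes from [CLY]; see [LLS] for its use in local density approximations. The gluing lemma adapts the averaged projection of Hardt, Kinderlehrer and Lin [HKL].

## 2. Gluing and constant fields

Put $N=\kappa H$, $B=NB_0$, $\nabla_A=\nabla-iA$, and
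$$W(u)=\tfrac{\kappa^2}2(1-|u|^2)^2,\qquad e_A(u)=|\nabla_Au|^2+W(u),$$
$$f(\beta)=\kappa^2\big(g(|\beta|/\kappa^2)+\tfrac12\big),\qquad L(\beta)=\log(2+\kappa^2/|\beta|).$$
With $u=\psi$ and $A=N\mathbf A$,
$$\mathcal R=\min_{u,A}\int_\Omega\big(e_A(u)+|\operatorname{curl}A-B|^2\big)-\int_\Omega f(B).$$
Minimizers exist and satisfy $|u|\le1$ [FH]. We fix the locally Lipschitz potential $F=(0,\int_0^{x_1}B(t,x_2)dt)$, whose curl is $B$.

The function $g$ is continuous, concave and nondecreasing, with $g(0)=-\frac12$ and $g=0$ on $[1,\infty)$ [FK, Theorem 2.1]. Also $g(b)+\frac12\asymp b\log(1/b)$ as $b\to0$ ([K]; see [A2, Theorem 2.1]). Hence, for fixed $M$ and $0<|\beta|\le M\kappa^2$,
$$f(\beta)\asymp|\beta|L(\beta),\qquad |f'(\beta)|\le f(\beta)/|\beta|\quad\text{a.e.} \tag{4}$$

**Lemma 5 (gluing).** Let $O$ be a bounded open set and $A\in L^\infty(O;\mathbb R^2)$. Let $(\chi_j)$ be a finite nonnegative Lipschitz partition of unity on $O$, with at most $n$ terms nonzero at each point. Let $u_j$ be $H^1$ near $\operatorname{supp}\chi_j$, with $|u_j|\le1$. Let $\delta:O\to(0,1]$ be Lipschitz, with $\inf\delta>0$. Then there is a random $u\in H^1(O)$ with the following properties.

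1. $|u|\le\sum_j\chi_j|u_j|$, and on $\{\chi_j=1\}$ the function $u$ is a constant unimodular multiple of $u_j$.
2. Almost everywhere,
$$\mathbb E\,e_A(u)\le C_n\log\frac2\delta\,\sum_j\big(|\nabla\chi_j|^2+\chi_je_A(u_j)\big)+C_n\big(\kappa^2\delta^2+|\nabla\log\delta|^2\big).$$

*Proof.* Let the $\zeta_j$ be independent and uniformly distributed in the annulus $1\le|\zeta|\le2$. Set
$$v=\sum_j\zeta_j\chi_ju_j,\qquad \mu=\sum_j\chi_j|u_j|,\qquad u=\frac{\mu v}{\max(|v|,\delta\mu)},$$
with $u=0$ where $\mu=0$. Then $\delta u$ is the nearest-point projection of $v$ onto the disc of radius $\delta\mu$. This projection is jointly Lipschitz in the point and the radius, so $u\in H^1(O)$. Property 1 is immediate.

Fix a point where $\mu>0$ and put $Y=|v|/\mu$. For some $j$ we have $\chi_j|u_j|\ge\mu/n$. Conditioning on the other $\zeta_k$ gives $\mathbb P(Y\le t)\le n^2t^2$. Therefore
$$\mathbb E\max(Y,\delta)^{-2}=\int_\delta^\infty2t^{-3}\,\mathbb P(Y\le t)\,dt\le C_n\log(2/\delta).$$
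Considering the cases $Y>\delta$ and $Y\le\delta$ separately, we find
$$|\nabla_Au|\le|\nabla\mu|+\frac{|\nabla_Av|}{\max(Y,\delta)}+|\nabla\log\delta|,\qquad W(u)\le W(\mu)+\kappa^2\mathbf 1_{\{Y\le\delta\}}.$$
The diamagnetic inequality and convexity give
$$|\nabla\mu|+|\nabla_Av|\le3\sum_j\big(|\nabla\chi_j|+\chi_j|\nabla_Au_j|\big),\qquad W(\mu)\le2\kappa^2(1-\mu)^2\le4\sum_j\chi_jW(u_j).$$
Property 2 follows on $\{\mu>0\}$. On $\{\mu=0\}$ we have $e_A(u)=W(\mu)$ a.e., so it holds there too. ∎

### Random periodic states

Let $\beta\ne0$. The magnetic translations $T_yv(x)=e^{i\beta A_0(y)\cdot x}v(x-y)$ commute with $\nabla_{\beta A_0}$. If $\beta R^2\in2\pi\mathbb Z$, then $T_{(R,0)}$ and $T_{(0,R)}$ commute with each other. Call $v\in H^1_{\rm loc}(\mathbb R^2)$ *$R$-periodic* if each of these two operators multiplies $v$ by some unimodular constant.

This class is invariant under every $T_y$ and under rotation by $\pi/2$. Let $f_R$ be the minimum of $R^{-2}\int_{Q_R}e_{\beta A_0}(v)$ over the class. By the direct method and truncation, it is attained by some $v$ with $|v|\le1$.

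Apply $T_y$ to this minimizer, with $y$ uniform in $Q_R$, and then rotate by $\pi/2$ with probability $\frac12$. Call the resulting random function $\Psi$. The mean of a real symmetric $2\times2$ matrix and its conjugate by this rotation is scalar. So there are constants $K,P\ge0$ such that, for a.e. $x$ and every real $2\times2$ matrix $J$,
$$\mathbb E\,|J^{T}\nabla_{\beta A_0}\Psi(x)|^2=\tfrac K2\operatorname{tr}(J^TJ),\qquad \mathbb E\,W(\Psi(x))=P,\qquad K+P=f_R. \tag{5}$$

Moreover, $f_R\to f(\beta)$ as $R\to\infty$. Indeed, by scaling, $f(\beta)$ is the limiting Dirichlet energy per unit area. Dirichlet states extend periodically, so $\limsup f_R\le f(\beta)$. Cutting $\Psi$ off in a unit layer along $\partial Q_R$ costs at most $C(\beta,\kappa)R$ in expectation, so $\liminf f_R\ge f(\beta)$.

**Lemma 6.** Let $0<|\beta|\le M\kappa^2$, $L=L(\beta)$, $m=|\beta|L$ and $\lambda=(L/|\beta|)^{1/2}$. For every bounded open set $U$ and every $v\in H^1(U)$ with $|v|\le1$,
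$$\int_Ue_{\beta A_0}(v)\ge f(\beta)|U|-Cm\int_U\exp\Big(-\frac{c\operatorname{dist}(x,\partial U)}{\lambda}\Big)dx,$$
where $c,C>0$ depend only on $M$.

*Proof.* Put $w=m^{-1/2}$, so that $Lw=\lambda$. Let $d=\operatorname{dist}(\cdot,U^c)$ and
$$U_k=\{d>kw\},\quad E_k=\int_{U_k}e_{\beta A_0}(v),\quad \alpha_k=|U_k\setminus U_{k+1}|,\quad \Delta_k=f(\beta)|U_k|-E_k.$$

Fix $k\ge1$ and take $Q_R\supset\overline U$. Glue $u_1=v$ to $u_2=\Psi$ by Lemma 5, with
$$\chi_1=\min\big(1,(d/w-k)_+\big),\qquad\chi_2=1-\chi_1,\qquad\delta=\min(1,|\beta|^{1/2}/\kappa).$$
Outside $U_k$ the glued function is a constant multiple of $\Psi$. It therefore extends $R$-periodically, and its energy in $Q_R$ is at least $f_RR^2$. Taking expectations,
$$f_RR^2\le f_R(R^2-|U_k|)+E_{k+1}+CL\big(E_k-E_{k+1}+(m+f_R)\alpha_k\big).$$

Cancel $f_RR^2$, let $R\to\infty$, and use $E_k-E_{k+1}=\Delta_{k+1}-\Delta_k+f(\beta)\alpha_k$. With $\Gamma=CL\ge2$ we obtain $\Delta_{k+1}\le\Gamma(\Delta_{k+1}-\Delta_k+Cm\alpha_k)$, that is,
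$$\Delta_k\le(1-\Gamma^{-1})\Delta_{k+1}+Cm\alpha_k.$$
We also have $\Delta_0\le\Delta_1+f(\beta)\alpha_0$, and $\Delta_k=0$ for large $k$. Hence
$$\Delta_0\le Cm\sum_{k\ge0}(1-\Gamma^{-1})^k\alpha_k\le Cm\int_U\exp\Big(-\frac{d}{\Gamma w}\Big).\qquad∎$$

## 3. Decomposing and straightening the field

### Squares adapted to the field

Fix $B_0\in\mathcal B$ and put
$$L_*=\log(2+\kappa^3/N),\qquad \rho_*=(L_*/N)^{1/3},\qquad \rho(x)=\max(|B_0(x)|,\rho_*).$$
With $t=\kappa^3/N\ge\Lambda^{-1}$ we have $N\rho_*=\kappa^2t^{-2/3}\log^{1/3}(2+t)$. Together with $N\ge\Lambda^{-1}\log\kappa$, this gives
$$\rho_*\le C,\qquad N\rho_*\le C\kappa^2,\qquad L(N\rho_*)\asymp L_*=L(N/\kappa). \tag{6}$$

Tile the plane by the maximal closed dyadic squares $S$ whose side $s$ satisfies $100s\le\rho_S:=\min_S\rho$. Write $kS$ for the concentric square of side $ks$. Since $\rho$ is $1$-Lipschitz,
$$100s\le\rho_S\le202s,\qquad |\rho-\rho_S|\le8s\ \text{ on }9S.$$
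So the squares $9S$ have bounded overlap, and $s\le C$. We call $S$

- *low* if $\rho_S<2\rho_*$;
- *high* if it is not low and $N\rho_S\ge2\kappa^2$;
- *intermediate* otherwise.

If $S$ is not low, then $|B_0|=\rho$ on $9S$. In particular, on high squares $|B|\ge2\kappa^2$ and $f(B)=\kappa^2/2$.

To each $S$ we attach the parameters
$$\beta=N\rho_S,\qquad L=L(\beta),\qquad m=\beta L,\qquad\lambda=(L/\beta)^{1/2},$$
$$\theta=\Big(\frac{L}{N\rho_S^3}\Big)^{1/3},\qquad \ell=c_0\theta^{1/2}s,\qquad w=c_1m^{-1/2}.$$
By (6), $\theta\le C$ on all squares, $\theta\asymp1$ on low squares, and $\beta\le C\kappa^2$ on squares that are not high. Since $\lambda=\theta^{3/2}\rho_S$, we can fix $c_0,c_1>0$ so that
$$w\le\ell\le s,\qquad Lw\asymp\lambda\asymp\theta\ell. \tag{7}$$
If $9S$ meets $9S'$, the parameters of $S$ and $S'$ are comparable.

The error allowed on $S$ is
$$\varepsilon_S=m\theta s^2=N^{2/3}L^{4/3}|S|.$$
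For a bounded open set $D$, let $\operatorname{Err}(D)$ be the sum of $\varepsilon_S$ over the squares that meet $D$ and are not high. If $S$ meets $\Omega$, then $|S|\le C|\Omega\cap3S|$. Bounded overlap and (6) therefore give
$$\operatorname{Err}(\Omega)\le CN^{2/3}\int_{\Omega\cap\{|B|\le C\kappa^2\}}L\big(N(|B_0|+\kappa^{-1})\big)^{4/3}dx. \tag{8}$$
This is the first term in (3).

Call a bounded open set $D$ *regular* if, for all $z$ and all $r,t>0$,
$$|\{x\in Q_r(z):\operatorname{dist}(x,\partial D)<t\}|\le C_D\,rt. \tag{9}$$
This holds whenever $\partial D$ lies in a finite union of boundaries of bounded Lipschitz domains. Intersecting $D$ with an open square or half-plane increases $C_D$ by at most a universal constant. Below, constants depend on $D$ only through $C_D$ and a bound for its diameter.

### Straightening

Let $S$ be intermediate. On $9S$ the field has constant sign, with $|B|\asymp\beta$, $|\nabla B|\le C\beta/s$ and $|\nabla^2B|\le C\beta/s^2$. By (4), the function $\phi=f(B)$ satisfies
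$$0\le\phi\le Cm,\qquad |\nabla\phi|\le Cm/s\qquad\text{on }9S. \tag{10}$$

For $z\in3S$ and $x\in9S$ define
$$\Phi_z(x)=\Big(\int_{z_1}^{x_1}\frac{B(t,x_2)}{B(z)}\,dt,\ x_2\Big),\qquad J=\Phi_z'(x)=\begin{pmatrix}1+p&q\\0&1\end{pmatrix},$$
where
$$p=\frac{B(x)}{B(z)}-1,\qquad q=\int_{z_1}^{x_1}\frac{\partial_2B(t,x_2)}{B(z)}\,dt.$$
Since $|x-z|\le9s$ and $|B_0(z)|\ge92s$, we have $|p|,|q|\le\frac1{10}$. So $\Phi_z$ is bi-Lipschitz on $9S$, with universal constants.

The pullback of $B(z)A_0$ by $\Phi_z$ has curl $B(z)\det J=B$. Hence, for any Lipschitz potential $F'$ with curl $B$, there is a gauge function $\varphi$ on $9S$ such that
$$u=e^{i\varphi}\,v\circ\Phi_z\quad\Longrightarrow\quad\nabla_{F'}u=e^{i\varphi}J^T(\nabla_{B(z)A_0}v)\circ\Phi_z. \tag{11}$$

For $x\in S$ and $z\in Q_\ell(x)$ we have $|p|+|q|\le C\theta^{1/2}$, and Taylor's formula gives
$$p=\frac{\nabla B(x)\cdot(x-z)}{B(x)}+O(\theta)=\frac{\nabla B(z)\cdot(x-z)}{B(z)}+O(\theta),\qquad q=\frac{\partial_2B(x)(x_1-z_1)}{B(x)}+O(\theta).$$
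Write $\langle\cdot\rangle$ for the mean over $z\in Q_\ell(x)$. The linear terms have mean zero, so
$$\langle p\rangle=O(\theta),\qquad\langle q\rangle=O(\theta),\qquad \int_{Q_\ell(z)}p\,dx=O(\theta\ell^2)\ \text{ if }Q_\ell(z)\subset S. \tag{12}$$

Finally, if $D$ is regular and $V=D\cap\operatorname{int}S$, then
$$\int_V\langle\phi(z)\rangle\,dx=\int_V\phi\,dx+O(\varepsilon_S). \tag{13}$$
To see this, note that $\phi(z)-\phi(x)$ is antisymmetric, so the pairs $(x,z)\in V\times V$ cancel. In the remaining pairs $x$ lies within $\ell$ of $\partial V$. By (9) and (10), they contribute $O(\ell s\cdot m\ell/s)=O(\varepsilon_S)$. No second derivative of $g$ is used.

## 4. The upper bound

**Proposition 7.** For every regular $D$ there is a random $u\in H^1(D)$, with $|u|\le1$, such that
$$\mathbb E\int_De_F(u)\le\int_Df(B)+C\operatorname{Err}(D),\qquad \mathbb E\,e_F(u)\le C\kappa^2\ \text{ a.e.}$$

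*Proof.* We divide each square $S$ that meets $D$ into cells $Z_j$. For each cell we construct a state $u_j$ on $9S$, with $|u_j|\le1$, so that
$$\mathbb E\,e_F(u_j)\le Cm\ \text{ on }9S,\qquad \sum_{Z_j\subset S}\mathbb E\int_{Z_j\cap D}e_F(u_j)\le\int_{S\cap D}f(B)+C\varepsilon_S. \tag{14}$$
The term $C\varepsilon_S$ will be absent when $S$ is high.

*High squares.* Take one cell and $u_j=0$. Then $e_F(u_j)=\kappa^2/2=f(B)$ on $S$.

*Low squares.* Take one cell. Since $|B|\le C\beta$ on $9S$, there is $\varphi$ with $|F-\nabla\varphi|\le C\beta s$ there. Put $u_j=e^{i\varphi}$. Then $e_F(u_j)\le C\beta^2s^2\le Cm\theta^{-3}$. This gives (14) because $\theta\asymp1$.

*Intermediate squares.* Let $V=D\cap\operatorname{int}S$. Cut $S$ by a grid of mesh $\ell$, and let $z(x)$ be the centre of the grid square containing $x$. Under a uniformly random translation of the grid, $z(x)$ is uniform in $Q_\ell(x)$. By (13), we can fix a translation such that
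$$\int_V\phi(z(x))\,dx\le\int_V\phi+C\varepsilon_S.$$

For the cell with grid centre $z$, take the random periodic state $\Psi$ for the field $B(z)$, with $R$ so large that $f_R\le\phi(z)+m\theta$. Put $u_j=e^{i\varphi}\Psi\circ\Phi_z$ as in (11). By (5),
$$\mathbb E\,e_F(u_j)=f_R+Kp+\tfrac K2(p^2+q^2),\qquad 0\le K\le Cm.$$
This is at most $Cm$ on $9S$, and at most $\phi(z)+Kp+Cm\theta$ on the cell.

By (12), the term $Kp$ contributes $O(\varepsilon_S)$ in total on the grid squares contained in $V$. The rest of $V$ lies within $2\ell$ of $\partial V$, and there $Kp$ contributes $O(m\theta^{1/2}\ell s)=O(\varepsilon_S)$. This proves (14).

*Gluing.* Put
$$\tilde\chi_j=\big(1-\operatorname{dist}(\cdot,Z_j)/w\big)_+,\qquad\chi_j=\tilde\chi_j\Big/\sum_k\tilde\chi_k,$$
where $w$ is the parameter of the square containing $Z_j$. On $D$ the denominator is at least $1$, the overlap is bounded, and $|\nabla\chi_j|\le C/w$. Apply Lemma 5, conditionally on the $u_j$, with $\delta=\min(1,(N\rho)^{1/2}/\kappa)$.

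Let $G\subset D$ be the set where at least two cutoffs are nonzero and one of them comes from a square that is not high. By property 1, $e_F(u)=e_F(u_j)$ a.e. on $(Z_j\cap D)\setminus G$. Since energy densities are nonnegative, (14) controls the energy outside $G$.

Each point of $G$ lies in $3S$, and within $Cw$ of the boundary of a cell of $S$, for some $S$ that meets $D$ and is not high. For a given $S$ these points occupy an area of at most $C(s/\ell)^2\ell w$. At such points,
$$\log(2/\delta)\le CL,\qquad \kappa^2\delta^2+|\nabla\log\delta|^2+w^{-2}\le Cm.$$
Property 2 gives $\mathbb E\,e_F(u)\le CLm$ there. By (7), the resulting cost is at most $Cms^2Lw/\ell\le C\varepsilon_S$.

The pointwise bound follows because $Lm=\beta L(\beta)^2\le C\kappa^2$ on squares that are not high. ∎

## 5. The lower bound

**Proposition 8.** Let $D$ be regular, $0<\eta\le1$ and $\kappa^2\ge2/\eta$. Let $u\in H^1(D)$ with $|u|\le1$, and let $a\in H^1(\mathbb R^2;\mathbb R^2)$. Then
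$$\int_De_{F+a}(u)+\eta\|\nabla a\|_2^2\ge\int_Df(B)-C_\eta\operatorname{Err}(D)-C\kappa\,\mathbf 1_{\{H\ge\kappa\}}.$$

*Proof.* Write $A=F+a$.

*Low squares.* Here $\int_Sf(B)\le Cms^2\le C\varepsilon_S$, so it suffices to use $e_A(u)\ge0$.

*Intermediate squares.* Let $V=D\cap\operatorname{int}S$ and $V_z=V\cap Q_\ell(z)$. If $V_z$ is nonempty, then $z\in2S$ and $Q_\ell(z)\subset3S$. Let $a_z$ be the mean of $a$ on $Q_\ell(z)$.

Define $v$ on $\Phi_z(V_z)$ by (11) with $F'=F+a_z$, and apply Lemma 6 with the field $B(z)$. Since $\Phi_z$ is bi-Lipschitz, (9) bounds the exponential integral by $C\lambda\ell$. Changing variables gives
$$\int_{V_z}\big(|J^{-T}\nabla_{F+a_z}u|^2+W(u)\big)\det J\,dx\ge\phi(z)\int_{V_z}(1+p)\,dx-Cm\lambda\ell. \tag{15}$$

We have $\nabla_{F+a_z}u=\nabla_Au+i(a-a_z)u$. By the inequalities of Cauchy and Poincaré, for any $\tau>0$ the left side of (15) is at most
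$$(1+\tau)\Big[\int_{V_z}\big(|J^{-T}\nabla_Au|^2+W(u)\big)\det J\,dx+\frac{C\ell^2}\tau\int_{Q_\ell(z)}|\nabla a|^2\Big].$$

Integrate against $\ell^{-2}dz$ over those $z$ for which $V_z$ is nonempty. For fixed $x\in V$ this produces the mean $\langle\cdot\rangle$, and $\nabla_Au(x)$ and $W(u(x))$ do not depend on $z$. Expanding in $(p,q)$ and using (12),
$$\langle\det J\rangle=1+O(\theta),\qquad\langle J^{-1}J^{-T}\det J\rangle=I+O(\theta).$$
On the right side, (10) and (12) give
$$\langle\phi(z)p\rangle=\phi(x)\langle p\rangle+O(m\theta)=O(m\theta).$$
The last term of (15) contributes $O(ms^2\lambda/\ell)=O(\varepsilon_S)$. With (13), we conclude that
$$(1+\tau)(1+C\theta)\Big[\int_Ve_A(u)+\frac{C\ell^2}{\tau}\int_{3S}|\nabla a|^2\Big]\ge\int_V\phi-C\varepsilon_S .$$

Choose $\tau=\theta/\eta'$ with $0<\eta'\le1$. Since $\ell^2\le C\theta$ and $\theta\int_V\phi\le C\varepsilon_S$,
$$\int_Ve_A(u)+C\eta'\int_{3S}|\nabla a|^2\ge\int_Vf(B)-C_{\eta'}\varepsilon_S.$$
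By bounded overlap, we can fix $\eta'$ so that the terms containing $\nabla a$ sum to at most $\frac\eta2\|\nabla a\|_2^2$.

*High squares.* These exist only if $H\ge2\kappa$. Let $U$ be the open set obtained by removing from $D$ all squares that are not high. Put
$$h=\operatorname{curl}a,\qquad\vartheta=\tfrac\pi2\min\big(1,\kappa\operatorname{dist}(\cdot,U^c)\big),\qquad v=u\sin\vartheta\in H^1_0(U).$$
On each component of $U$ the field $B$ has constant sign and $|B|\ge\kappa^2$. Apply on each component the standard inequality $\int|\nabla_Av|^2\ge\pm\int\operatorname{curl}A\,|v|^2$ [FH, Lemma 1.4.1], which extends to $H^1$ potentials by density. This gives
$$\int_U\big(|\nabla_Au|^2+|\nabla\vartheta|^2\big)\ge\int_U|\nabla_Av|^2\ge\int_U(\kappa^2-|h|)|u|^2\sin^2\vartheta.$$
Since $|h||u|^2\le\frac{\kappa^2}2|u|^4+\kappa^{-2}|\nabla a|^2$ and $f(B)=\kappa^2/2$ on $U$,
$$\int_U\big(e_A(u)-f(B)\big)\ge-C\kappa^2\big|\{x\in U:\operatorname{dist}(x,\partial U)<\kappa^{-1}\}\big|-\tfrac\eta2\|\nabla a\|_2^2 .$$

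The part of this layer near $\partial D$ costs at most $C\kappa$. Every other point of $\partial U$ lies on the boundary of a square $S$ that meets $D$, is not high, and touches a high square. For such a square $\beta\asymp\kappa^2$, so $s\asymp\kappa^2/N\ge c/\kappa$. The layer near $\partial S$ therefore costs at most $C\kappa s$. Finally, $N^{2/3}s\asymp\kappa^2N^{-1/3}\ge c\kappa$, so $\kappa s\le C\varepsilon_S$.

Adding the three contributions proves the proposition. ∎

## 6. Proofs of Theorem 1 and Corollary 2

*Proof of Theorem 1.* Put $\mathcal X=\operatorname{Err}(\Omega)+\kappa\mathbf 1_{\{H\ge\kappa\}}$. Proposition 7, with the potential $F$, gives $\mathcal R\le C\mathcal X$.

Let $(u,A)$ be a minimizer and put $h=\operatorname{curl}A-B$. Choose the gauge in which $a=A-F$ is divergence free and tangent to $\partial\Omega$. Since $\Omega$ is simply connected, $\|a\|_{H^1(\Omega)}\le C\|h\|_2$. Extend $a$ to $\mathbb R^2$ with a bound of the same form, and fix $\eta=\eta(\Omega)$ so that $\eta\|\nabla a\|_2^2\le\frac12\|h\|_2^2$. Proposition 8 gives
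$$\tfrac12\|h\|_2^2-C\mathcal X\le\mathcal R\le C\mathcal X.$$
Thus $|\mathcal R|+\|h\|_2^2\le C\mathcal X$, and (8) completes the proof. ∎

Now let $D\subset\Omega$ be a Lipschitz domain. Apply Proposition 8 to both $D$ and $\Omega\setminus\overline D$, and compare with the global upper bound. This yields
$$\Big|\int_D\big(e_A(u)-f(B)\big)\Big|\le C\mathcal X. \tag{16}$$

For the statement on $|\psi|^4$ and for Theorem 4 we use one more known result [A1, Theorem 3.3]. If $B_0$ is smooth and $H\asymp\kappa$, then minimizers, which are smooth up to the boundary in the Coulomb gauge, satisfy
$$\|\nabla_Au\|_{L^\infty(\Omega)}\le C\kappa. \tag{17}$$

*Proof of Corollary 2.* Extend $B_0$ to a compactly supported $C^2$ function. Replace $(B_0,H)$ by $(B_0/M,MH)$, with $M\ge1$ fixed so that $B_0/M\in\mathcal B$. This leaves $\mathcal R$ unchanged and only alters constants.

Condition (1) implies $|\{x\in\Omega:|B_0|\le t\}|\le Ct$. Put $b=H/\kappa$. Summing over dyadic ranges of $|B_0|$ gives
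$$\int_{\Omega\cap\{b|B_0|\le C\}}\log^{4/3}\Big(2+\frac1{b|B_0|}\Big)\le C\begin{cases}\log^{4/3}(2+1/b),&b\le1,\\ 1/b,&b\ge1.\end{cases}$$
By (2), the last term of (3) is at most $C\kappa^{5/3}H^{-1/3}$. This proves the energy bounds.

The equation $-\nabla_A^2u=\kappa^2(1-|u|^2)u$ implies
$$e_A(u)-\tfrac{\kappa^2}2=\tfrac12\Delta|u|^2-\tfrac{\kappa^2}2|u|^4.$$
By (17) and the divergence theorem, $\int_D\Delta|u|^2=O(\kappa)$. The last assertion now follows from (16), with $\mathcal X=O(\kappa^{4/3})$. ∎

## 7. Proof of Theorem 3

**(a)** The upper bound follows from (3). For the lower bound take
$$B_0=r\sin(x_1/r),\qquad r=\epsilon\rho_*,$$
where $\epsilon>0$ is a small constant. This field is smooth, belongs to $\mathcal B$ and satisfies (1).

We have $|B|\ge Nr/2$ on a subset of $\Omega$ of area at least $c$. By (4) and (6),
$$\int_\Omega f(B)\ge cNrL_*,$$
with $c$ independent of $\epsilon$.

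The configuration $u=1$, $A=(0,-Nr^2\cos(x_1/r))$ has $\operatorname{curl}A=B$ and
$$\int_\Omega e_A(u)\le|\Omega|N^2r^4=|\Omega|\epsilon^3NrL_* .$$
For a small fixed $\epsilon$ we therefore get $-\mathcal R\ge c'N\rho_*L_*=c'N^{2/3}L_*^{4/3}$.

**(b)** Here $N=\kappa^2$ and $L_*=\log(2+\kappa)$. After a translation, $(0,t_0)^2\subset\Omega$ for some $t_0>0$. Put $t_j=2^{-j}t_0$. We shall choose $\kappa_j\to\infty$ so that the numbers $r_j=\epsilon\rho_*(\kappa_j)$ are at most $1$, decrease, and satisfy $t_j/r_j\in2\pi\mathbb N$. Since $\rho_*(\kappa)$ is continuous and tends to $0$, these conditions allow arbitrarily large $\kappa_j$ at each step.

Define
$$B_0(x)=\begin{cases}r_1\sin(x_1/r_1),&x_1\ge t_1,\\ r_j\sin(x_1/r_j),&t_j\le x_1\le2t_j,\quad j\ge2,\\ 0,&x_1\le0.\end{cases}$$
Then $B_0\in\mathcal B$.

Fix $j\ge2$, take $\kappa=\kappa_j$, and put $D_j=\Omega\cap\{x_1>2t_j\}$. A square that meets $D_j$ satisfies $|S|\le|3S\cap\{x_1>2t_j\}|$. The function $\log^{4/3}(2+1/|B_0|)$ is integrable on bounded subsets of this half-plane. As in (8), it follows that
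$$\operatorname{Err}(D_j)\le C_j\kappa^{4/3},$$
where $C_j$ depends only on $\Omega$, $j$ and $r_1,\dots,r_{j-1}$.

Take the state of Proposition 7 on $D_j$ and the constant $1$ on the rest of $\Omega$. Multiply by $\min(1,\kappa|x_1-2t_j|)$ to obtain a function in $H^1(\Omega)$. By the pointwise bound in Proposition 7, this cutoff costs $O(\kappa)$ in expectation.

Each strip $t_i\le x_1\le 2t_i$ contains a whole number of periods. Hence $F=0$ for $x_1\le0$, and $|F|\le2Nr_j^2$ for $0\le x_1\le2t_j$. As in (a),
$$\int_{\Omega\setminus D_j}e_F(1)\le Ct_j\epsilon^3Nr_jL_*,\qquad\int_{\Omega\setminus D_j}f(B)\ge ct_jNr_jL_*,$$
with constants independent of $j$ and $\epsilon$. Fix $\epsilon$ small. After enlarging $C_j$, we obtain
$$-\mathcal R(\kappa_j,\kappa_j,B_0)\ge c'\,t_j(\kappa_j\log\kappa_j)^{4/3}-C_j\kappa_j^{4/3}.$$
This holds whatever the later choices $\kappa_{j+1},\kappa_{j+2},\dots$ are. Choose $\kappa_j$ inductively so large that the right side exceeds $j\,\omega(\kappa_j)(\kappa_j\log\kappa_j)^{4/3}$. ∎

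## 8. Proof of Theorem 4

Now $B=N\asymp\kappa^2$ is constant. By (5), $\mathbb E\int_\Omega e_{BA_0}(\Psi)=f_R|\Omega|$. Letting $R\to\infty$ gives $\mathcal R\le0$.

Let $(u,A)$ be a minimizer, with $a$ and $h$ as in Section 6. The Euler–Lagrange equations include
$$-\nabla_A^2u=\kappa^2(1-|u|^2)u,\qquad(\partial_2h,-\partial_1h)=\operatorname{Im}(\bar u\nabla_Au),\qquad h|_{\partial\Omega}=0.$$
By (17), $|h|\le C\kappa\le B$. Also by (17), the stress tensor
$$\Sigma_{jk}=2\operatorname{Re}\big(\overline{(\nabla_Au)_j}\,(\nabla_Au)_k\big)-\delta_{jk}\,e_A(u)$$
is bounded by $C\kappa^2$ on $\overline\Omega$. The equations and the identity $[(\nabla_A)_1,(\nabla_A)_2]=-i(B+h)$ give
$$\operatorname{div}\Sigma=-2(B+h)\nabla h=-\nabla\Pi,\qquad\Pi=2Bh+h^2.$$

Solve $\Delta\xi=\Pi$ in $\Omega$ with $\xi=0$ on $\partial\Omega$. Since $\Pi$ vanishes on $\partial\Omega$, two integrations by parts and the trace theorem give
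$$\|\Pi\|_2^2=\int_\Omega\operatorname{div}\Sigma\cdot\nabla\xi\le C\kappa^2\|\xi\|_{H^2}\le C\kappa^2\|\Pi\|_2 .$$
As $|\Pi|\ge B|h|$, we conclude that $\|h\|_2\le C$. Hence $\|a\|_{L^2(\Omega)}\le C$, and (17) gives
$$\int_\Omega e_A(u)\ge\int_\Omega e_F(u)-C\kappa.$$
Finally, $F$ is gauge equivalent to $BA_0$. Lemma 6, with $m\asymp\kappa^2$ and $\lambda\asymp\kappa^{-1}$, gives $\int_\Omega e_F(u)\ge f(B)|\Omega|-C\kappa$. Thus $\mathcal R\ge-C\kappa$. ∎
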